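# Random access quantum processors beyond the spectral crowding limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** One transmon can control many qubits stored in the modes of a linear memory, but addressing them by frequency slows every gate as the memory grows. With $n$ qubits in a bandwidth $B$, a gate lasts a time of order $n/B$. Here we prove that this slowdown can be made polylogarithmic, using one transmon, one register resonator and one memory port. The memory consists of $k$ frequency combs with different spacings, and the qubits circulate in them as short wave packets. In the rotating-wave model, any circuit of two-qubit gates between arbitrary pairs runs in amortized time $n^{1/k}/B$ per gate, up to logarithmic factors, with exponentially small crosstalk. We prove a matching lower bound for fetching the operands, valid for all coherent controls and encodings. Two combs therefore give a quadratic speedup, and $\log_2 n$ combs give polylogarithmic gate time. The order of the addresses must be known in advance, which we show is unavoidable.

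---

Superconducting processors that separate logic from storage need few control lines per qubit. Naik *et al.* [1] used one transmon to perform universal gates on nine modes of a resonator array, selecting each mode with a parametric sideband. The architecture has since been extended to long-lived cavities [2,3], to a buffered memory with access errors of about 1.5% per mode or less [4], and to acoustic resonators [5]. All of these devices address a qubit by its frequency. When $n$ modes share a band of width $B$, a pulse that resolves a typical mode from its neighbors lasts a time of order $n/B$. This spectral crowding limits the swap speed in Refs. [1,4]. Together with decoherence, it leads to estimated optimal module sizes of ten to fifteen modes [6,7].

Qubits can instead be stored as time bins in a delay line and processed by one emitter [8–10], and a comb of resonances acts as such a line [11]. In a single loop, however, reaching an arbitrary qubit takes a round trip, which is again of order $n/B$. Routing with logarithmic overhead is known for architectures with many active elements [12,13]. It is also known for classical time-slot interchangers, which use a geometric series of separately switched delays [14].

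Here, we show that a passive memory with one port can supply such a hierarchy of delays, and we determine how fast the resulting processor can be. The routing adapts classical ideas [14–16], and the pulses use a known inversion method [17–19]. To our knowledge, the resulting gate time for a single-port processor and the matching lower bound are new. The results are analytical, and complete proofs are given in the Supplementary Information.

We set $\hbar=1$ and work in the interaction picture and the rotating-wave approximation:

$$
H(t)=H_P(t)+g(t)\,a^\dagger b(u_t)+g^*(t)\,b^\dagger(u_t)\,a,\qquad (u_t)_\mu=w_\mu e^{2\pi i\nu_\mu t}. \tag{1}
$$

The operator $a$ lowers the transmon, and $b^\dagger(v)=\sum_\mu v_\mu b_\mu^\dagger$ creates a photon in a superposition $v$ of the $N$ memory eigenmodes. Their frequencies $\nu_\mu\in[0,B]$ are measured from the band edge, and their fixed amplitudes at the port satisfy $\sum_\mu w_\mu^2\le1$. The complex amplitude $g(t)$ of a parametric coupler is the only control that reaches the memory.

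The term $H_P$ acts on the processor, which comprises the transmon and one switchably coupled register resonator. When idle it equals $\frac\alpha2a^{\dagger2}a^2$, with arbitrary anharmonicity $\alpha$. We assume that, with $g=0$, the processor can perform any gate on its own two qubits in a time $t_0$ independent of $n$.

A *comb* is a set of $N_j$ modes with equal amplitudes $w_\mu$ and constant spacing $1/t_j$. A *$k$-comb memory of bandwidth $B$* is a union of $k$ combs with $\sum_jN_j/t_j\le B$. An ideal cable or bulk acoustic resonator has $k=1$.

**Theorem 1.** *Let $n=2^p$, $1\le k\le p$ and $0<\varepsilon<1/2$. Put $\ell=C\log[(G+n)/\varepsilon]$, where $C$ is a sufficiently large absolute constant. There is a $k$-comb memory of bandwidth $B$, with $O(nk\ell)$ modes, on which every $n$-qubit circuit of $G$ two-qubit gates runs in time*

$$
T=O\!\left[(G+n)\left(\frac{k^3\,n^{1/k}\,\ell}{B}+t_0\right)\right]. \tag{2}
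$$

*Input and output occupy the same $n$ wave-packet modes for all circuits. For every input, including one entangled with an external system, the final state is within $\varepsilon$ in norm of the ideal state. The control obeys $|g|=O(B)$ and $|\dot g|=O(B^2)$.*

To build the memory, we divide the band among $k$ combs whose periods $t_j$ grow by successive factors of about $n^{1/k}$. These could be $k$ band-limited delay lines on a common port. The same spectrum is also realized exactly by one linear array of resonators, coupled at its end as in Ref. [1], with unequal frequencies and couplings. Each qubit is stored as zero or one photon in a Gaussian wave packet, which we call a *cell*. A cell of comb $j$ returns to the port with period $t_j$. Cells are interleaved so that only one is at the port in each time slot of length $\tau=6k\ell/\pi B$.

Within one slot, the transmon can catch the contents of the passing cell or pitch its own state into an empty cell. The other stored photons are then away from the port. Their stimulated dispersive shifts, and transitions into the transmon $|f\rangle$ level, are exponentially small in $\ell$. Both effects limit the gates of Ref. [1].

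To run a circuit, we divide it into nested blocks of consecutive gates. A block at level $j$ is executed in three steps. (1) The qubits it needs are moved from comb $j+1$ into the faster comb $j$. (2) Its sub-blocks are executed. (3) Its outputs are moved back. We choose the cells so that steps (1) and (3) each take one period of comb $j+1$, however the qubits are paired. This wait is shared by all the gates of the block, which is the origin of the speedup.

The exponent in Eq. (2) is optimal. The *layout* of a circuit specifies which qubits each gate acts on, and a *wire* joins two successive gates on one qubit. A control sequence *serves* a layout if it brings both operands of each gate into the processor and carries every wire with entanglement fidelity at least 0.95. For the lower bounds we allow any processor of dimension $d$ and any $H_P(t)$. We also replace $g^*a$ in Eq. (1) by any processor operator $A(t)$ with $\|A\|\le g_{\max}$.

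**Theorem 2.** *Fix $K$. For all sufficiently large $n$ divisible by four, there is a layout of three layers, each of $n/2$ gates, with the following property. On any initially empty $k$-comb memory with $k\le\log_2n$ and $N,\,d,\,g_{\max}/B\le n^K$, serving it takes time*

$$
T\ge c_K\,\frac{n^{1+1/k}}{B\,(\log n)^{1+3/k}}, \tag{3}
$$

*where $c_K>0$ depends only on $K$.*

On a single comb, no pulse shape or encoding can therefore fetch operands faster than $n/B$ per gate by more than logarithmic factors. Together, the theorems show that $\Theta(\log n/\log\log n)$ combs are necessary and sufficient for polylogarithmic gate time (Table 1). Theorem 2 concerns delivery of the requested operands. It does not exclude rewriting a particular algorithm with an easier layout.

**Table 1 | Memory time per gate, in units of $1/B$.** Upper bounds assume $G\ge n$. Lower bounds are for the worst layout.

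| Memory | Achieved | Lower bound |
|---|---|---|
| Frequency addressed [1–7] | order $n$ | — |
| One comb | $O(n\ell)$ | $\Omega(n/\log^4n)$ |
| Two combs | $O(\sqrt n\,\ell)$ | $\Omega(\sqrt n/\log^{5/2}n)$ |
| $k$ combs | $O(k^3n^{1/k}\ell)$ | $\Omega(n^{1/k}/\log^{1+3/k}n)$ |
| $\log_2n$ combs | $O(\ell\log^3n)$ | — |

Our schedule depends only on the layout, so the gates themselves may be chosen during the run. Some advance knowledge of the addresses is needed with any linear memory.

**Theorem 3.** *Consider any memory with frequencies in $[0,B]$, and let $d,\,g_{\max}/B\le n^K$. Suppose the device stores $n$ arbitrary bits with mean photon number at most $n$. If any requested bit can be read from the processor with probability 0.95 at time $t$ after its address is announced, then $t=\Omega(n/B)$.*

Several imperfections add to the error in Theorem 1. Processor gates with error $\varepsilon_0$ contribute $O[(G+n)\varepsilon_0]$. Since at most $n$ photons are stored, memory loss at rate $\kappa$ contributes $O(\kappa nT)$, and mode frequency errors up to $\delta\nu$ contribute at most $2\pi n\,\delta\nu\,T$. This need for accurately even spacing is a cost that frequency addressing does not have, as is the use of $O(k\ell)$ modes per qubit. Equation (1) omits residual cross-Kerr terms, which are a leading error in Ref. [4]. The constants we prove are also large. The result is an improvement in scaling, and it gives no speedup at or near the size of present devices.

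Within this model, sharing one port among $n$ qubits need cost only a polylogarithmic factor per gate. When memory loss dominates, the attainable width of a circuit with equal width and depth rises from order $(B/\kappa)^{1/4}$ to order $(B/\kappa)^{1/3}$, up to logarithms. It remains open whether the natural dispersion of a uniform resonator array can give a similar gain.

## Supplementary Information

Implied constants are absolute, except where they depend on $K$. We repeatedly use Duhamel's bound: states $\Psi$ and $\Psi'$ that start equal and evolve under $H$ and $H'$ satisfy $\|\Psi-\Psi'\|\le\int\|(H-H')\Psi'\|\,dt$.

### I. Memory spectrum and cells

In Sections I–III we take $B=1$ and $\ell\ge3$. Define

$$
W=\frac1{3k},\qquad \tau=\frac{6k\ell}{\pi},\qquad \sigma=\frac{\tau}{\sqrt{8\ell}},\qquad \eta=\tau e^{-\ell},
$$

$$
L_j=2^{1+\lceil jp/k\rceil}\quad(0\le j\le k),\qquad t_j=2kL_j\tau\quad(1\le j\le k).
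$$

Then $L_0=2$, $L_k=2n$ and $2\le L_j/L_{j-1}\le2n^{1/k}$. Also $t_j\ge8\tau$ and $1\le\sigma\le\tau$.

Comb $j$ has frequencies $\bar\nu_j+m/t_j$, where $\bar\nu_j=(j-\frac12)/k$ and $m$ runs over the integers with $|m|\le Wt_j$. Its amplitudes are $w_\mu=t_j^{-1/2}$. Since $N_j/t_j\le2W+1/t_j\le1/k$, the bandwidth condition holds and $\|u_t\|\le1$. The number of modes is $N\le\sum_jt_j/k\le8n\tau$.

The frequencies are distinct and the amplitudes are nonzero. Gram–Schmidt orthogonalization of $w,\nu w,\nu^2w,\dots$, with $\nu=\mathrm{diag}(\nu_\mu)$, therefore gives a full basis. In it, $\nu$ is tridiagonal and the port is the first site. This is the equivalent resonator array.

The Montgomery–Vaughan inequality [20] states that, for an interval $I$ and distinct real $\lambda_\mu$,

$$
\int_I\Big|\sum_\mu z_\mu e^{i\lambda_\mu t}\Big|^2dt\le\sum_\mu|z_\mu|^2\Big(|I|+\frac{3\pi}{\delta_\mu}\Big),\qquad \delta_\mu=\min_{\mu'\ne\mu}|\lambda_\mu-\lambda_{\mu'}|.
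$$

The gaps between combs are at least $W\ge1/t_1$. With $\lambda_\mu=2\pi\nu_\mu$, we thus have $\delta_\mu\ge2\pi/t_j$ in comb $j$. Over one slot this gives $\int|\langle u_t,z\rangle|^2dt\le\frac{13}8\|z\|^2$. By duality, every function $F$ supported in one slot obeys

$$
\Big\|\int F(t)\,u_t\,dt\Big\|^2\le\frac{13}8\int|F|^2dt. \tag{S1}
$$

We group slots into *frames* of $2k$, so that comb $j$ has a period of $L_j$ frames. Comb $j$ contains outbound cells $\mathsf O_j(x)$ and inbound cells $\mathsf I_j(x)$, with $x$ taken modulo $L_j$. The slots of frame $x$ belong, in order, to

$$
\mathsf O_1(x),\dots,\mathsf O_k(x),\ \mathsf I_k(x),\dots,\mathsf I_1(x). \tag{S2}
$$

The pulse envelope and its Fourier transform are

$$
\phi(t)=(\pi\sigma^2)^{-1/4}e^{-t^2/2\sigma^2},\qquad \hat\phi(\nu)=(4\pi\sigma^2)^{1/4}e^{-2\pi^2\sigma^2\nu^2}.
$$

The exponents equal $-\ell$ at $t=\tau/2$ and at $\nu=W$, respectively. To a cell of comb $j$ with a slot centered at $s$, we assign the vector $y$ supported on that comb with components

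$$
y_m=t_j^{-1/2}\,\hat\phi(m/t_j)\,e^{2\pi ims/t_j}.
$$

It depends only on $s$ modulo $t_j$. Put $f(t)=\phi(t-s)e^{-2\pi i\bar\nu_jt}$. For $t$ in this slot and any other cell $y'$, we claim

$$
\langle u_t,y\rangle=f(t)+O(\eta/\sqrt\tau),\qquad \langle u_t,y'\rangle=O(\eta/\sqrt\tau), \tag{S3}
$$

$$
\|y\|^2=1+O(\eta),\qquad \langle y,y'\rangle=O(\eta),\qquad \int_{\rm slot}f\,u_t\,dt=y+O(\eta). \tag{S4}
$$

For (S3), extend the sum in $\langle u_t,y\rangle$ to all integers $m$. The added terms total at most $2\hat\phi(W)(1/t_j+W/2\ell)=O(\sqrt\sigma e^{-\ell})$. Poisson summation turns the full sum into

$$
e^{-2\pi i\bar\nu_jt}\sum_{r\in\mathbb Z}\phi(t-s-rt_j).
$$

The terms whose arguments have modulus at least $\tau/2$ total $O(e^{-\ell})$. The same formula applies to $y'$, where every term is of this kind.

For the overlaps in (S4), apply the same argument to $\hat\phi^2$. Its transform is $e^{-t^2/4\sigma^2}$, which equals $e^{-2\ell}$ at $t=\tau$. Cells in different combs are exactly orthogonal. For the last estimate, extending the integral to the real line costs $\int_{|t|>\tau/2}\phi=O(\eta)$. The result equals $y$ on comb $j$ and has norm at most $\hat\phi(W)$ on the other combs.

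There are at most $8n$ cells. If $Y$ has their vectors as columns, then $Y^\dagger Y=1+O(n\eta)$. We define the cell modes $e$ as the columns of $Y(Y^\dagger Y)^{-1/2}$. They are exactly orthonormal, and $\|e-y\|=O(n\eta)$.

### II. Pitch and catch

**Lemma 1.** *In the slot of a given cell, a qubit can be transferred from the transmon to that cell if the cell is empty, or from the cell to an empty transmon. The other cells may hold any state of at most $n$ photons, with the remaining memory modes in vacuum. The error in the full state is $O(\sqrt\eta+\tau n^2\eta)$. The pulse vanishes at the slot boundaries and obeys $|g|,|\dot g|=O(1)$.*

*Proof.* We treat pitching, first with the other cells empty. The vacuum is stationary. A one-excitation state, with transmon amplitude $c$ and memory amplitude $\psi$, obeys

$$
i\dot c=g\langle u_t,\psi\rangle,\qquad i\dot\psi=g^*c\,u_t. \tag{S5}
$$

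As in Refs. [18,19], we prescribe the source $g^*c$ and solve for $g$. We must show that the result is bounded. Write the slot as $[t_-,t_+]$ and define

$$
\psi_0(t)=\int_{t_-}^tf\,u_{t'}\,dt',\qquad \rho(t)=\int_t^{t_+}f\,u_{t'}\,dt',\qquad E(t)=\int_t^{t_+}|f|^2dt'.
$$

Equation (S4) gives $\psi_0=y-\rho+O(\eta)$. Equation (S3) and $\int_{\rm slot}|f|\le\sqrt\tau$ give $\langle y,\rho\rangle=E+O(\eta)$. Equation (S1) gives $\|\rho\|^2\le13E/8$. Hence, for an absolute constant $C_0\ge1$,

$$
1-2E-C_0\eta\le\|\psi_0\|^2\le1-\tfrac38E+C_0\eta.
$$

Set $\psi=\lambda\psi_0$ with $\lambda=(1+2C_0\eta)^{-1/2}$. Then $1-\|\psi\|^2=\Theta(E+\eta)$, which is positive. Define

$$
c(t)=\exp\!\Big[-\int_{t_-}^t\frac{\langle\dot\psi,\psi\rangle}{1-\|\psi\|^2}\,dt'\Big],\qquad g^*=\frac{i\lambda f}{c}.
$$

Differentiation gives $|c|^2=1-\|\psi\|^2$ and shows that (S5) holds exactly. The solution starts at $c=1$, $\psi=0$. It ends at $|c|=O(\sqrt\eta)$, $\psi=y+O(\eta)$.

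Because $\tau/\sigma^2=4\pi/3k$, we have $|\dot f/f|=O(1)$ on $[t_-,t_++1]$. Thus

$$
|f(t)|^2=O\Big(\int_t^{t+1}|f|^2\Big)=O(E+\eta)=O(|c|^2),
$$

and so $|g|=O(1)$. Likewise $|\langle u_t,\psi\rangle|\le|f|+\|\rho\|+O(\eta)=O(|c|)$. Equation (S5) then gives $|\dot c/c|=O(1)$, and hence $|\dot g|=O(1)$.

Now multiply $g$ by linear ramps in the first and last unit of time. By Duhamel's bound, the state changes by at most a constant times the integral of $|gc|=\lambda|f|$ over the ramps. This is $O(e^{-\ell})$.

To include the other photons, let $\Pi$ project onto all the other cell modes. Equation (S3) gives $\|\Pi u_t\|=O(n^{3/2}\eta)$. Let $H'$ be $H$ with $u_t$ replaced by $(1-\Pi)u_t$. Under $H'$ the other cells decouple exactly. The transmon and the remaining modes share at most one excitation, so the anharmonic term has no effect. On such states,

$$
\|(H-H')\Psi'\|\le3\sqrt n\,|g|\,\|\Pi u_t\|=O(n^2\eta).
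$$

The two evolutions therefore differ by $O(\tau n^2\eta)$. Applying this with the other cells empty shows that $H'$ performs the transfer to the stated accuracy. It does so whatever the other cells contain, and hence so does $H$.

For catching, prescribe $\psi=\lambda\rho$ and $c(t_+)=1$. The same estimates hold with the two ends of the slot exchanged. ∎

### III. Gate schedule and proof of Theorem 1

We arrange the circuit in *epochs* of $n$ places. The first $n/2$ places of each epoch hold identity gates on the pairs $(0,1),(2,3),\dots$. The other places hold the next gates of the circuit or are empty. The first and last epochs contain only their identity gates. There are at most $2G+3n$ places, and each wire ends in its own epoch or the next.

Each qubit also has an initial wire entering the first epoch and a final wire leaving the last. A *level-$j$ block* is an aligned group of $L_j/2$ consecutive places. Level 0 is a single place, and level $k$ is an epoch.

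**Lemma 2.** *Each wire can be given an address $x$ modulo $L_k$ such that, in every level-$j$ block, the wires starting there have distinct addresses modulo $L_j$, and so do the wires ending there. The initial and final wires of qubit $i$ have address $i$.*

*Proof.* Only initial wires end in the first epoch, and only final wires start in the last. Their prescribed addresses satisfy the condition and do not constrain the other wires.

For the other wires we choose one digit at a time, as in Beneš routing [15]. Put $L_{-1}=1$, and suppose the addresses are fixed modulo $L_{j-1}$. Form a bipartite multigraph whose vertices on each side are pairs consisting of a level-$j$ block and a residue modulo $L_{j-1}$. Each wire joins its starting block and residue on the left to its ending block and residue on the right.

Every degree is at most $L_j/L_{j-1}$. For $j=0$, this holds because a gate has two inputs and two outputs. For $j\ge1$, each sub-block contributes at most one wire to a vertex. By König's theorem, a bipartite multigraph of maximum degree $\Delta$ has a proper edge coloring with $\Delta$ colors. Take the color as the next digit. ∎

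A *move* is a catch followed by a pitch later in the same frame. Qubit $i$ starts in $\mathsf I_k(i)$. For $1\le j<k$, we execute a level-$j$ block as follows.

1. Move each wire that ends in the block and starts before it from comb $j+1$ to $\mathsf I_j(x)$.
2. Execute the sub-blocks in order.
3. Move each wire that starts in the block and ends after it from $\mathsf O_j(x)$ to $\mathsf O_{j+1}(x)$.

For an epoch, omit step 1, and in step 3 move each wire from $\mathsf O_k(x)$ to $\mathsf I_k(x)$. For a single gate, catch one operand from comb 1, swap it into the register, and catch the other. Apply the gate, then pitch the outputs into their cells $\mathsf O_1(x)$, with a second swap between the pitches.

Call a wire *live* if it has started but not ended. The following invariant holds before and after each sub-block of a level-$j$ block. The processor and combs $1,\dots,j-1$ are empty. Comb $j$ holds exactly the live wires that start or end in the block. They are in $\mathsf O_j(x)$ if they start in the block, and in $\mathsf I_j(x)$ otherwise.

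Indeed, the wires needed in step 1 end in the parent block, so they are in comb $j+1$. Their destinations are distinct by Lemma 2. After step 2, comb $j$ holds only the wires named in step 3. Their destinations are empty, since the outbound cells of comb $j+1$ hold only wires that start in the parent block, and these have distinct addresses modulo $L_{j+1}$. The same reasoning applies to a single gate. At the end of an epoch every live wire has started in it, so the inbound cells of comb $k$ are empty. The last epoch leaves qubit $i$ in $\mathsf I_k(i)$.

Every move goes forward in the order (S2). In steps 1 and 3, a wire can use any frame congruent to its address modulo $L_{j+1}$. By Lemma 2, the wires moved in one step use different frames. Each step therefore takes $L_{j+1}$ frames, and each level $1\le j<k$ costs at most $8n^{1/k}$ frames per place.

Level $k$ costs two frames per place. A single gate costs at most $4L_1\le16n^{1/k}$ frames, plus three processor operations rounded up to whole frames. Altogether,

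$$
T\le(2G+3n)\Big\{2k\tau\big[8(k+1)n^{1/k}+5\big]+3t_0\Big\},
$$

which gives Eq. (2).

Each wire undergoes at most $4k$ transfers. Before each transfer, the ideal state satisfies the hypotheses of Lemma 1. By unitarity, the errors add to at most

$$
O\big[k(G+n)(\sqrt\eta+\tau n^2\eta)\big].
$$

This is below $\varepsilon$ for $\ell=C\log[(G+n)/\varepsilon]$ with $C$ large enough. ∎

### IV. Proof of Theorem 2

We first make the notion of serving precise. At the time of each gate, swap its two operand qubits with halves of two fresh external Bell pairs. For each wire, the partner qubit kept at its start and the qubit collected at its end must form a Bell pair with fidelity at least 0.95. The schedule of Section III passes this test for $\varepsilon\le0.05$, because its analysis does not depend on the operation applied to the operands.

The proof is a crossing argument in the spirit of Hennie's bound for one-tape machines [21]. Two parties simulate the device with little quantum communication, yet the test leaves them highly entangled.

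**Layout.** There is a constant $\gamma>0$ such that, for large $n$, some connected 4-regular graph on $n/2$ vertices has at least $\gamma n$ edges across every bisection [22]. Label its $n$ edges alternately early and late along an Euler circuit. Each vertex then meets two edges of each kind.

The vertices are the middle-layer gates. Each early edge is a first-layer gate that feeds its two endpoints, and each late edge is a third-layer gate fed by them. Any division of the gates that bisects the middle layer cuts at least $\gamma n$ wires.

**Dividing the time.** Let $Q\ge1$ be an integer. By Dirichlet's approximation theorem, there is an integer $1\le q\le Q^k$ such that every $qt_j/T$ is within $1/Q$ of an integer. This step reflects the poor expansion of abelian Cayley graphs [23].

Put $\theta(t)=qt/T\bmod1$, and let $\theta_0$ be a median of $\theta$ over the times of the middle gates. Alice owns the times with $\theta<\theta_0$, and Bob owns the rest. This divides $[0,T)$ into $2q$ half-open intervals, possibly of zero length.

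Each gate and its external qubits belong to the owner of its time. A gate with $\theta=\theta_0$ occurs at a handover and can be given to either party. We use this freedom to bisect the middle layer exactly.

**Localizing the port.** Index the modes of comb $j$ by $m=0,\dots,N_j-1$. Define orthonormal *sites* $z_x$, for $x\in\mathbb Z_{N_j}$, with components $N_j^{-1/2}e^{2\pi imx/N_j}$. Site $x$ is *visited* when $N_jt/t_j\equiv x\pmod{N_j}$.

Fix an interval, and let $X$ be the set of sites not visited in it. These sites are consecutive on the circle, and the point $N_jt/t_j$ stays outside the arc they span. For $x\in X$, a geometric sum gives

$$
\langle z_x,u_t\rangle=h(t)\,\frac{\zeta_x}{\zeta_x-\zeta},\qquad \zeta_x=e^{2\pi ix/N_j},\quad \zeta=e^{2\pi it/t_j},
$$

with $h$ independent of $x$. We compress this tail by a multipole expansion [24].

Split each half of $X$ into runs whose offsets from the nearer end are $\{0\},\{1\},\{2,3\},\{4,\dots,7\}$, and so on. There are $O(\log2N)$ runs. If a run has half-length $l$, its center $x_0$ is at least $3l$ from both ends of $X$. Hence $|\zeta_x-\zeta_{x_0}|\le2\pi l/N_j$ on the run, while $|\zeta-\zeta_{x_0}|\ge12l/N_j$. Truncating

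$$
\frac1{\zeta_x-\zeta}=\sum_{i\ge0}\frac{(\zeta_{x_0}-\zeta_x)^i}{(\zeta_{x_0}-\zeta)^{i+1}}
$$

after $R$ terms therefore gives relative error at most $(\pi/6)^R$. Each term is a fixed vector times a function of $t$.

Throughout the interval, $u_t$ is thus within $\varepsilon'$ of the span of the visited sites and a fixed set of $O[k\log(2N)\log(1/\varepsilon')]$ *tail modes*. In each interval, replace $u_t$ by its projection onto this span.

The mean photon number $\bar n$ in the modified evolution obeys $d\bar n/dt\le2g_{\max}\sqrt{\bar n}$, so $\bar n\le(g_{\max}T)^2$. By Duhamel's bound, the replacement changes the final state by at most $2\varepsilon'g_{\max}T(1+g_{\max}T)$. Choose $\varepsilon'=0.01/(1+g_{\max}T)^2$. Every wire then retains fidelity above 0.9. Each interval has $O(k\Lambda^2)$ tail modes, where

$$
\Lambda=\log_2[2Nd(1+g_{\max}T)].
$$

**Counting the communication.** Alice and Bob simulate the modified evolution exactly. Each site starts, in vacuum, with the owner of its first visit, or with either party if it is never visited.

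Before an interval, its owner receives the processor and any sites visited in that interval that the other party holds. The owner also borrows the projection of the tail subspace onto the other party's remaining sites. A local change of mode basis isolates this projection as $O(k\Lambda^2)$ modes, which are returned after the interval.

A site changes hands only if two consecutive visits, at $t$ and $t+t_j$, have different owners. By the choice of $q$, this requires $t$ to lie within $T/(qQ)$ of one of the $2q+1$ interval boundaries. Visits to comb $j$ are spaced by $t_j/N_j$, so the number of site transfers is at most

$$
(2q+1)\sum_j\Big(\frac{2T}{qQ}\frac{N_j}{t_j}+1\Big)\le\frac{6BT}{Q}+3qk.
$$

The joint state is pure and initially unentangled. Sending a subsystem raises the entanglement entropy by at most the entropy of that subsystem. This is at most $\log_2d$ for the processor and $\log_2[e(1+\bar n)]=O(\Lambda)$ for a mode. The final entanglement entropy therefore satisfies

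$$
S\le C_1\Lambda\Big(\frac{BT}{Q}+k\Lambda^2Q^k\Big) \tag{S6}
$$

for an absolute constant $C_1$.

**Counting the entanglement.** Each cut wire $\omega$ leaves a qubit $\mathcal A_\omega$ with Alice and a qubit $\mathcal B_\omega$ with Bob, with Bell fidelity at least 0.9. Twirling and concavity of conditional entropy give

$$
-S(\mathcal A_\omega|\mathcal B_\omega)\ge1-H_2(0.1)-0.1\log_23>\tfrac13,
$$

where $H_2$ is the binary entropy. Let $\mathcal A$ and $\mathcal B$ collect these qubits. Strong subadditivity and purity of the joint state give

$$
S\ge-S(\mathcal A|\mathcal B)\ge-\sum_\omega S(\mathcal A_\omega|\mathcal B_\omega)\ge\frac{\gamma n}3. \tag{S7}
$$

If $BT\ge n^2$, Eq. (3) already holds. Otherwise $\Lambda=O(\log n)$. Take

$$
Q=\Big\lfloor\Big(\frac{\gamma n}{6C_1k\Lambda^3}\Big)^{1/k}\Big\rfloor,
$$

which is at least one for large $n$. Equations (S6) and (S7) give $BT\ge\gamma nQ/(6C_1\Lambda)$. Since $k^{1/k}<2$, we have $Q=\Omega[(n/\Lambda^3)^{1/k}]$, and Eq. (3) follows. ∎

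### V. Proof of Theorem 3

Let the address be announced at time zero. We may assume $Bt\le n$. Let $V$ be the span of $u_0,\nu u_0,\dots,\nu^{R-1}u_0$, with $R=\lceil4\pi eBt+C_2\log n\rceil$. By Taylor's theorem, the port mode stays within $(2\pi Bt)^R/R!\le2^{-R}$ of $V$ up to time $t$.

Project the port mode onto $V$. As in Section IV, this changes the state, purified if necessary, by at most $2^{1-R}g_{\max}t\,(1+\sqrt n+g_{\max}t)$. For $C_2$ large enough in terms of $K$, this is below 0.01.

Any one bit can therefore be recovered with probability 0.94 from the time-zero state of the processor and the modes in $V$. This subsystem does not depend on the address. Nayak's random access bound [25] states that a system from which any one of $n$ uniformly random bits can be recovered with probability $P\ge1/2$ has entropy at least $[1-H_2(P)]n$. Here this exceeds $n/2$.

At most $R$ modes with mean total photon number at most $n$ have entropy at most $R\log_2[e(1+n/R)]$. Thus

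$$
\frac n2\le\log_2d+R\log_2[e(1+n/R)].
$$

This forces $R=\Omega(n)$, and hence $Bt=\Omega(n)$. ∎
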